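\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\re}{{\rm Re}\,}
\newcommand{\ep}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\renewcommand{\d}{\,\text{\rm d}}

\begin{document}

\title{Moment Estimates for the Multiplicities of the Zeros of the Zeta Function via Orthogonal Detectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming the Riemann Hypothesis, Chirre, Gon\c calves and de Laat showed that the multiplicity $m_\rho$ of a zero of $\zeta(s)$ is at most $1.3208$ on average. We lower this constant to $1.2884$ and extend the estimate to all moments and all exponential moments. For instance, $m_\rho^2$ has average at most $1.8688$, and $2^{m_\rho-1}$ has average at most $1.3$. For every $m$ we also bound the proportion of zeros of multiplicity at least $m$ by an explicit expression in Legendre polynomials.
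\end{abstract}

\maketitle

\section{Introduction}

In this paper we bound averages of functions of the multiplicity over the zeros of the Riemann zeta-function. Our main tool is a family of mollified combinations of $\zeta,\zeta',\zeta'',\ldots$, which we call detectors. A detector of order $n$ takes a known value at every zero of multiplicity greater than $n$, and detectors of different orders are asymptotically orthogonal over the zeros. The resulting least squares problems can therefore be solved in closed form for every multiplicity.

\subsection{Background}
Let $\rho=\frac12+i\ga$ denote a non-trivial zero of $\zeta(s)$, where $\ga$ is real under the Riemann Hypothesis (RH), and let $m_\rho$ be its multiplicity. In all sums over zeros, $\rho$ is repeated $m_\rho$ times. Let
\[
N(T)=\sum_{0<\ga\le T}1\sim\frac{T}{2\pi}\log T,\qquad N^*(T)=\sum_{0<\ga\le T}m_\rho .
\]
More generally, for a function $\Psi\ge0$ on the positive integers, let
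\[
\M[\Psi(m)]=\limsup_{T\to\infty}\frac1{N(T)}\sum_{0<\ga\le T}\Psi(m_\rho).
\]
Since the zeros are expected to be simple, one conjectures that $\M[\Psi(m)]=\Psi(1)$, and in particular that $N^*(T)\sim N(T)$.

There are two classical approaches. Montgomery \cite{M} bounds $m_\rho$ by the sum of a non-negative kernel over the neighbouring zeros, and averages this over $\rho$. Conrey, Ghosh and Gonek \cite{CGG} use that $\zeta'(\rho)$, multiplied by a mollifier, vanishes at the multiple zeros. Their method shows that at least $19/27$ of the zeros are simple, which Bui and Heath-Brown \cite{BHB} proved under RH alone. Recently Xu \cite{Xu} applied both tests at the same zero and added fourth moments of short Dirichlet polynomials. He obtained, under RH, that $71.27\%$ of the zeros are simple and $85.36\%$ are distinct.

Counts of simple or distinct zeros correspond to bounded functions $\Psi$, and do not by themselves bound $N^*(T)$. Our concern is with unbounded $\Psi$, for which every multiplicity has to be controlled.

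\section{Main Results}

\begin{theorem}\label{thm:moments}
Assuming RH, we have
\[
N^*(T)\le(1.2884+o(1))N(T).
\]
Moreover,
\[
\M[m^2]\le1.8688,\qquad \M[m^3]\le3.094,\qquad \M[2^{m-1}]\le1.3 .
\]
\end{theorem}

For $N^*(T)$, Montgomery \cite{M} obtained the constant $4/3$. Chirre, Gon\c calves and de Laat \cite[Theorem 1]{CGL} obtained $1.3208$ under RH, and $1.3155$ under the Generalized Riemann Hypothesis. The last inequality shows that both of their bounds remain true, under RH alone, when $m_\rho$ is replaced by $2^{m_\rho-1}$. For the second and third moments, Gon\c calves, de Laat and Leijenhorst \cite{GLL} obtained $2.0597$ and $3.8834$ from higher correlations.

Our second result concerns the distribution of the multiplicities. Let
\[
\delta_m=\limsup_{T\to\infty}\frac1{N(T)}\sum_{\substack{0<\ga\le T\\ m_\rho\ge m}}1 .
\]
Let $p_n$ be the Legendre polynomial of degree $n$, with $p_n(1)=1$, and define
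\begin{equation}\label{eq:K}
K_m=1+\sum_{n=1}^{m-1}(2n+1)\bigg(\frac12\int_1^2p_n(x)^2\d x-\frac16\Big(\int_1^2p_n(x)\d x\Big)^2\bigg).
\end{equation}
Thus $K_2=27/8$, $K_3=181/8$, $K_4=215.89\ldots$, $K_5=2355.07\ldots$, and $K_m^{1/m}\to7+4\sqrt3=13.92\ldots$

\begin{theorem}\label{thm:tails}
Assuming RH, we have $\delta_m\le1/K_m$ for every $m\ge2$. Moreover,
\[
\delta_3\le\frac1{44}\qquad\text{and}\qquad\delta_4\le\frac1{399}.
\]
\end{theorem}

Hence at least $97.72\%$ of the zeros have multiplicity at most two, $99.74\%$ at most three, and $99.95\%$ at most four. The first two figures improve on $96.14\%$ and $97.87\%$ from \cite{GLL}. The case $m=2$ is the theorem of \cite{CGG,BHB}. The value $1-1/K_3$ agrees with the proportion $95.5\%$ of simple or double zeros found by Conrey, Ghosh and Gonek (see \cite[Section 1]{GLL}).

\begin{corollary}\label{cor:all}
Assume RH. If $\Psi\ge0$ is non-decreasing and $\Psi(m)\ll C^m$ for some $C$, then
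\[
\M[\Psi(m)]\le\Psi(1)+\sum_{m\ge2}\frac{\Psi(m)-\Psi(m-1)}{K_m}.
\]
\end{corollary}

These results fall short of the conjecture $N^*(T)\sim N(T)$. We also claim no record for simple or distinct zeros. Theorem \ref{thm:moments} implies that $85.58\%$ of the zeros are distinct, which exceeds the figure in \cite{Xu}, but larger computations giving $85.76\%$ are reported in \cite[Section 12]{XXX}.

The proof of Theorem \ref{thm:moments} follows Xu's idea of combining a mollifier, a long sum over primes and squares of short sums. We arrange the inequality so that it grows with the multiplicity. The mean values in Lemma \ref{lem:orth} extend those of \cite{CGG,BHB,Xu} from $\zeta'$ to derivatives of every order.

\section{Derivation of the optimization problems}

We assume RH from now on, and write $L=\log(T/2\pi)$ and $u_n=(\log n)/L$. We let $T\to\infty$ through values at distance $\gg1/L$ from every ordinate. This is enough, since each interval $[T,T+1]$ contains such a value. For functions $X,Y$ depending on $T$ we put
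\[
\langle X,Y\rangle=\lim_{T\to\infty}\frac1{N(T)}\sum_{0<\ga\le T}X(\rho)\overline{Y(\rho)},\qquad\|X\|^2=\langle X,X\rangle,
\]
when the limit exists.

A \emph{weight of length $\theta$} is a real smooth function on $[0,\infty)$ that vanishes for $u\ge\theta$. In two variables, it is a real, smooth, symmetric function on $[0,\infty)^2$ that vanishes for $u+v\ge\theta$.

\subsection{Sums over primes}
For weights $w$ and $\omega$ of length less than $1$, define
\[
P_w(s)=-\frac1L\sum_n\frac{\Lambda(n)w(u_n)}{n^s},\qquad
Q_\omega(s)=\frac1{L^2}\sum_{n,n'}\frac{\Lambda(n)\Lambda(n')\,\omega(u_n,u_{n'})}{(nn')^s}.
\]
We use a consequence of the Landau--Gonek formula \cite[Lemma 2.5]{Xu}. If $X=\sum x_nn^{-s}$ and $Y=\sum y_nn^{-s}$ have bounded real coefficients supported on $n\le M\le T$, then
\begin{equation}\label{eq:LG}
\sum_{0<\ga\le T}X(\rho)\overline{Y(\rho)}=N(T)\sum_n\frac{x_ny_n}n-\frac T{2\pi}\sum_{l,n}\frac{\Lambda(l)}{ln}(x_{ln}y_n+x_ny_{ln})+O(M\log^3T).
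\end{equation}
For products of the polynomials above, the integers that are not squarefree contribute $O(N(T)/L)$ to the main terms. Mertens' theorem then gives
\begin{equation}\label{eq:gram}
\begin{gathered}
\langle P_w,1\rangle=\int uw(u)\d u,\qquad\langle P_w,P_{\tilde w}\rangle=\int uw(u)\tilde w(u)\d u,\\
\langle Q_\omega,P_w\rangle=2\iint uv\,\omega(u,v)w(u)\d u\d v,\qquad
\langle Q_\omega,Q_{\tilde\omega}\rangle=2\iint uv\,\omega\tilde\omega\d u\d v .
\end{gathered}
\end{equation}
Likewise, two such products, each of total length less than $1$, are orthogonal if their numbers of prime variables differ by at least two. In particular $\langle Q_\omega,1\rangle=0$.

The first part of the next lemma is Montgomery's inequality at a single zero, as used in \cite{GG,Xu}. The second is the moment method of Selberg and Fujii. It serves only to discard very large multiplicities.

\begin{lemma}\label{lem:local}
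Let $\phi\in C_c^\infty(0,1)$ be real with $\int\phi=1$, and let $r(u)=2\int\phi(v)\phi(v+u)\d v$. Uniformly for $\sqrt T\le\ga\le T$ we have
\begin{equation}\label{eq:local}
m_\rho\le\tfrac12r(0)+\re P_r(\rho)+o(1).
\end{equation}
Moreover, $\M[C^m]<\infty$ for every $C>1$.
\end{lemma}

\begin{proof}
The function $\Phi=|\widehat\phi|^2$ is non-negative, has $\Phi(0)=1$, and has Fourier transform $r/2$. Let $1\le k\le L$ and $r_k(u)=kr(ku)$. The explicit formula \cite[Lemma 1]{GG} and Stirling's formula give
\[
\sum_{\ga'}\Phi\Big(\frac{(\ga'-t)L}{2\pi k}\Big)\le k\big(\tfrac12r(0)+o(1)\big)+\re P_{r_k}(\tfrac12+it)
\]
for $\sqrt T\le t\le T+1$. Taking $k=1$ and $t=\ga$ proves \eqref{eq:local}.

Let $n(t)$ count the zeros with $|\ga-t|\le c_0/L$, where $c_0$ is so small that each of them contributes at least $1/2$ to the left side. Suppose that $n(t)\ge m$ with $m$ large, and take $k=\lfloor c_1m\rfloor$ with $c_1>0$ small. The higher prime powers contribute $O(1)$ to $P_{r_k}$. So its part over primes, say $\sum b_pp^{-1/2-it}$, has modulus at least $m/4$. Here $p^k\le T$ and $\sum b_p^2/p\ll1$. The mean value theorem, applied to the $k$th power of this sum, shows that such $t$ form a set of measure
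\[
\ll T\,k!\,(C_1/m^2)^k\ll Te^{-c_2m\log m}.
\]
For $t\le\sqrt T$ we use Littlewood's bound $n(t)\ll L/\log L$. Hence
\[
\sum_{0<\ga\le T}C^{m_\rho}\ll L\int_0^{T+1}n(t)C^{n(t)}\d t\ll TL.\qedhere
\]
\end{proof}

Littlewood's bound also shows that the zeros with $\ga<\sqrt T$ are negligible in all the multiplicity sums we consider.

\subsection{A mean value formula}
For a weight $f$ of length less than $1/2$ and a complex number $|x|\le1$, let
\[
B_f(s)=\sum_k\frac{\mu(k)f(u_k)}{k^s},\qquad H_{x,f}(s)=\zeta\Big(s+\frac xL\Big)B_f(s),\qquad D(s)=\frac1L\frac{\zeta'}{\zeta}(s).
\]
To each of the following functions $A$ we attach a number $A_0$ and a function $A^\flat(\al,\be)$ on $[0,\infty)^2$:
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|cccc}
A&1&P_w&Q_\omega&H_{x,f}\\\hline
A_0&1&0&0&f(0)\\
A^\flat&0&w(\al+\be)&\int_\al^\be\omega(\al+\be-v,v)\d v&(\partial_\be-\partial_\al)\big(e^{-x\al}f(\be)\big)
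\end{array}
\]
For the product of $D$ with one of these we set $(DA)_0=0$ and
\begin{equation}\label{eq:DA}
(DA)^\flat(\al,\be)=A_0+\int_0^\be A^\flat(\al,t)\d t-\int_0^\al A^\flat(t,\be)\d t .
\end{equation}
Finally, with $\sigma_0=1+4/L$, let
\[
\I(X,A)=\lim_{T\to\infty}\frac1{iT}\int_{\sigma_0+i}^{\sigma_0+iT}X(1-s)A(s)\d s .
\]

\begin{lemma}\label{lem:mean}
Let $H=H_{x,f}$. Let $A$ be a function in the table, with its own parameters, or $D$ times such a function. Then
\begin{equation}\label{eq:mean}
\I(H,A)=H_0A_0+\int_0^{1/2}\!\!\int_0^1H^\flat(\al,\be)A^\flat(\al,\be)\d\al\d\be,
\end{equation}
and the convergence is uniform in the shifts.
\end{lemma}

\begin{proof}
Fix $0<\delta<1/4$ such that the mollifiers are supported on $k\le K=T^{1/2-2\delta}$, and the other Dirichlet polynomials on $n\le Y=T^{1-\delta}$. Write
\[
\zeta(s)A(s+x/L)=\sum_na(n)n^{-s}.
\]
Then $a$ is the convolution of one bounded sequence supported on $n\le Y$ and at most three \emph{long} factors. These have the form $n^{-\eta}$ or $\Lambda(n)n^{-\eta}/L$, with $\eta\ll1/L$.

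\smallskip
\emph{Step 1: stationary phase.} Replace $s$ by $s+x/L$, restore the path of integration, and use $\zeta(1-s)=\chi(1-s)\zeta(s)$. Gonek's lemma \cite[Lemma 1]{CGG} states that, for $v>0$,
\[
\frac1{2\pi i}\int_{\sigma_0+i}^{\sigma_0+iT}\chi(1-s)v^{-s}\d s=e(-v)\mathbf 1_{v\le T/2\pi}+O\bigg(v^{-\sigma_0}\Big(T^{1/2}+\frac{T^{3/2}}{|T-2\pi v|+T^{1/2}}\Big)\bigg),
\]
where $e(v)=e^{2\pi iv}$. It follows that
\begin{equation}\label{eq:twist}
\frac1{2\pi i}\int_{\sigma_0+i}^{\sigma_0+iT}H(1-s)A(s)\d s=\sum_{k\le K}\frac{\mu(k)f(u_k)}{k^{1-x/L}}\sum_{n\le kT/2\pi}a(n)e\Big(-\frac nk\Big)+O(KT^{1/2+\ep}).
\end{equation}
Put $d=(n,k)$ and expand $e(-n/k)$ in characters modulo $k/d$. The principal character contributes $\mu(k/d)/\varphi(k/d)=c_k(n)/\varphi(k)$, where $c_k$ is Ramanujan's sum.

\smallskip
\emph{Step 2: the other characters.} Here we follow \cite{BHB}. Write $k=dql$, where $q>1$ is the conductor. These characters contribute
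\begin{equation}\label{eq:nonprin}
\ll L\sum_{\substack{dql\le K\\ q>1}}\frac1{d\,l^2q^{3/2}}\sum_{\substack{\psi\ (\mathrm{mod}\ q)\\ \text{primitive}}}\bigg|\sum_{\substack{n\le qlT/2\pi\\(n,l)=1}}a(dn)\psi(n)\bigg| .
\end{equation}
To separate $d$ we use the identity \cite[Lemma 3]{CGG}
\begin{equation}\label{eq:split}
(f_1*\cdots*f_J)(dn)=\sum_{d_1\cdots d_J=d}(g_1*\cdots*g_J)(n),\qquad g_i(n)=f_i(d_in)\mathbf 1_{(n,d_1\cdots d_{i-1})=1}.
\end{equation}

First let $q\le L^B$, with $B$ a large constant. The terms in which every long variable is at most $T^{\delta/4}$ have $n\le T^{1-\delta/4}$, and are negligible. In the other terms we sum first over the largest long variable. The P\'olya--Vinogradov inequality or the Siegel--Walfisz theorem saves any power of $L$, at the cost of a divisor function of $dl$. So these $q$ contribute $o(T)$.

Now let $Q<q\le2Q$ with $L^B\le Q\le K$, and put $X=QlT$. Before applying \eqref{eq:split}, insert Heath-Brown's identity
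\[
\Lambda=2\mu_0*\log-\mu_0*\mu_0*1*\log,\qquad\mu_0=\mu\mathbf 1_{[1,T^{3/4}]},
\]
which holds up to $T^{3/2}$. Then split all the variables dyadically.

A variable larger than $Y$ has coefficient $n^{-\eta}$ or $n^{-\eta}\log(d_in)$, with a coprimality condition. If there is one, P\'olya--Vinogradov bounds the sum over $q,\psi,n$ by $Q^{5/2}XY^{-1}T^\ep$.

Otherwise, since $X\le Y^{3/2}$, the variables can be arranged in two groups, each with product $\ll Y$. Indeed, if some variable exceeds $Y^{1/2}$ we take it alone. If none does, we collect variables until their product first exceeds $Y^{1/2}$, or none is left. The bilinear form of the large sieve \cite[Chapter 28]{Dav} then gives the bound
\[
L^{O(1)}\big(X+QX^{1/2}Y^{1/2}+Q^2X^{1/2}\big)
\]
for each factorization of $d$.

Summing over $d$ and $l$, this range of $q$ contributes to \eqref{eq:nonprin} at most
\[
L^{O(1)}TQ^{-1/2}+T^\ep\big(T^{1-\delta/2}+QT^{1/2}+Q^2T^\delta\big).
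\]
The total over dyadic $Q$ is $o(T)$ if $B$ is large enough.

\smallskip
\emph{Step 3: the principal character.} Let
\[
Z_k(s)=\frac1{\varphi(k)}\sum_n\frac{a(n)c_k(n)}{n^s}.
\]
Insert $c_k(n)=\sum_{d\mid(k,n)}d\mu(k/d)$ and \eqref{eq:split}, apply Perron's formula, and move to $\re s=3/4$. On this line the Dirichlet series of the long factors are $O(T^\ep)$ by RH, and the remaining one is $O(Y^{1/4+\ep})$. The resulting error in \eqref{eq:twist} is $O(T^{1-\delta/4+\ep})$. Writing $s=1+(z-x)/L$ in the residue, we obtain
\begin{equation}\label{eq:residue}
\I(H,A)=\lim_{T\to\infty}\frac1{2\pi i}\oint_{|z|=2}\frac{e^{z-x}}{sL}\sum_k\mu(k)f(u_k)k^{z/L}Z_k(s)\d z .
\end{equation}

We evaluate this by reducing to ratios of zeta-functions, in the manner of \cite{CS}. By Fourier inversion, $f(u)=\int e^{-yu}\d\nu_f(y)$ for $u\ge0$, where $\nu_f$ has a rapidly decreasing density on the line $\re y=10$. The other weights have similar representations. Thus
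\[
B_f(s)=\int\frac{\d\nu_f(y)}{\zeta(s+y/L)},\qquad P_w(s)=\int D(s+y/L)\d\nu_w(y),
\]
and $Q_\omega$ is a double integral of a product of two factors $D$. Also $D(s)$ is the derivative of $\zeta(s+a/L)/\zeta(s)$ at $a=0$, which is a Cauchy integral over $|a|=1$. Therefore $A$ is a superposition, independent of $T$, of ratios
\[
\mathcal R(s)=\prod_i\frac{\zeta(s+a_i/L)}{\zeta(s+b_i/L)},
\]
in which every shift lies in the closed unit disc or has real part in $[9,11]$. The corresponding representation of $Z_k$ continues analytically to the circle $|z|=2$.

For one such ratio, let $E_p$ be the Euler factor of $\zeta(s)\mathcal R(s+x/L)$ at $p$. For squarefree $k$ we have
\[
Z_k(s)=\zeta(s)\,\mathcal R(1+z/L)\prod_{p\mid k}\theta_p,\qquad\theta_p=1-\frac p{(p-1)E_p}.
\]
Comparing the terms of first order in the Euler factors gives
\[
\sum_k\mu(k)k^{(z-y)/L}\prod_{p\mid k}\theta_p=\frac{\zeta(1+(y-z)/L)}{\zeta(1+(y-x)/L)\,\mathcal R(1+y/L)}\prod_p\big(1+O(p^{-3/2})\big).
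\]
Each factor of the last product tends to $1$ as $T\to\infty$, because $\theta_p\to0$. For the arguments $v$ that occur we have $\zeta(1+v/L)\sim L/v$, together with the uniform bounds $\zeta(1+v/L)\ll L$ and $1/\zeta(1+v/L)\ll|v|/L$. By dominated convergence, \eqref{eq:residue} becomes
\begin{equation}\label{eq:symbol}
\I(H,A)=\int\frac1{2\pi i}\oint_{|z|=2}\frac{e^{z-x}(y-x)}{(z-x)(y-z)}\,\widetilde A(z,y)\d z\d\nu_f(y),
\end{equation}
where $\widetilde A$ is the same superposition of the functions $\prod_i\frac{(z+b_i)(y+a_i)}{(z+a_i)(y+b_i)}$.

\smallskip
\emph{Step 4: Laplace inversion.} Multiplying $A$ by $D$ multiplies $\widetilde A$ by $1/y-1/z$. We also find
\begin{gather*}
\widetilde P_w=\int w(u)(e^{-uy}-e^{-uz})\d u,\qquad
\widetilde Q_\omega=\iint\omega(u,v)(e^{-uy}-e^{-uz})(e^{-vy}-e^{-vz})\d u\d v,\\
\widetilde H_{x,f}=\frac{y+x}{z+x}\Big(f(0)+(z-y)\int_0^\infty f(u)e^{-uy}\d u\Big).
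\end{gather*}
In every case, the table and \eqref{eq:DA} say that for $\re z>1$
\[
\widetilde A(z,y)=A_0+(z-y)\int_0^\infty\!\!\int_0^\infty A^\flat(\al,\be)e^{-\al z-\be y}\d\be\d\al .
\]
For $\al\ge1$, the function $A^\flat$ is an exponential polynomial in $\al$ with exponents in the closed unit disc. So the range $\al\ge1$ of the double integral equals $e^{-z}$ times a rational function of $z$ that vanishes at infinity and has its poles in that disc. This part contributes nothing to \eqref{eq:symbol}, as we see by enlarging the circle. The rest has only the pole $z=x$, with residue
\[
A_0+(x-y)\int_0^1\!\!\int_0^\infty A^\flat(\al,\be)e^{-\al x-\be y}\d\be\d\al .
\]
Integrating against $\nu_f$ gives \eqref{eq:mean}.
\end{proof}

\subsection{Orthogonal detectors}
Let $e_n(\al)=\sqrt{2n+1}\,p_n(1-2\al)$, so that the $e_n$ are orthonormal on $[0,1]$. For $n\ge1$ and a weight $k$ of length less than $1/2$, define weights $f_0,\ldots,f_n$ by
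\[
h(\al,\be):=-\int_\be^\infty e_n(\al+\be-t)k(t)\d t=\sum_{j=0}^n\al^jf_j(\be).
\]
The associated \emph{detector} is
\[
F_{n,k}=H-h(0,0),\qquad\text{where}\quad H(s)=\sum_{j=0}^n(-L)^{-j}\zeta^{(j)}(s)B_{f_j}(s).
\]
Since $H$ vanishes at the zeros of multiplicity greater than $n$,
\begin{equation}\label{eq:value}
F_{n,k}(\rho)=\int_0^{1/2}e_n(-t)k(t)\d t\qquad\text{if } m_\rho>n .
\end{equation}

For $A=P_w+Q_\omega$, put $A^\flat=P_w^\flat+Q_\omega^\flat$ and $\omega_1(u)=2\int v\,\omega(u,v)\d v$. Define
\begin{equation}\label{eq:J}
J_n^A(\be)=\int_0^1e_n(\al)\bigg(A^\flat(\al,\be)+\int_0^\be A^\flat(\al,t)\d t-\int_0^\al A^\flat(t,\be)\d t+\omega_1(\al+\be)\bigg)\d\al .
\end{equation}

\begin{lemma}\label{lem:orth}
We have $\langle F_{n,k},1\rangle=0$ and $\langle F_{n,k},A\rangle=\int kJ_n^A$. Detectors of different orders are orthogonal, and
\[
\langle F_{n,k},F_{n,\tilde k}\rangle=\int k\tilde k+\int k\int\tilde k .
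\]
\end{lemma}

\begin{proof}
By Cauchy's formula we may differentiate \eqref{eq:mean} with respect to the shifts. So Lemma \ref{lem:mean} holds for the present $H$, in either position, with
\[
H_0=h(0,0),\qquad H^\flat=(\partial_\be-\partial_\al)h=e_n(\al)k(\be).
\]

Let $X$ be $1$, or $A$, or a second function of the same form as $H$. Integrate $\frac{\zeta'}\zeta(s)H(1-s)X(s)$ around the rectangle $1-\sigma_0\le\re s\le\sigma_0$, $1\le{\rm Im}\,s\le T$. The horizontal sides contribute $O(T^{1-\delta+\ep})$. On the left side use $\frac{\zeta'}\zeta(s)=\frac{\chi'}\chi(s)-\frac{\zeta'}\zeta(1-s)$, and move the term containing $\chi'/\chi$ to the critical line.

There we may replace $-\chi'/\chi=\log(t/2\pi)+O(1/t)$ by $L$. Indeed, $H$ and $X$ have bounded mean square on $[1,T]$, by Lemma \ref{lem:mean} and the mean value theorem. So for fixed $\eta>0$ the range $t\ge T^{1-\eta}$ gives an error $O(\eta TL)$. The remaining range is negligible, because $H\ll T^\ep$ on the critical line under RH. All the limits below are real, and we conclude that
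\begin{equation}\label{eq:three}
\langle H,X\rangle=\I(H,X)+\I(H,DX)+\I(X,DH).
\end{equation}

Suppose that $X$ has the same form as $H$. Then Lemma \ref{lem:mean} applies to all three terms. Both $H^\flat$ and $X^\flat$ have mean zero in $\al$. Hence the constant in \eqref{eq:DA} contributes nothing, and the contributions of its last integral to the two final terms of \eqref{eq:three} cancel. What remains is
\[
\langle H,X\rangle=H_0X_0+\iint H^\flat X^\flat+\int_0^1\Big(\int H^\flat\d\be\Big)\Big(\int X^\flat\d\be\Big)\d\al .
\]

Now suppose that $X=\sum x_nn^{-s}$ is $1$ or $A$, and write $H=\sum h_jj^{-s}$. We integrate the last term of \eqref{eq:three} termwise. The off-diagonal terms contribute $O(YT^\ep)$, so
\[
\I(X,DH)=-\lim_{T\to\infty}\frac1L\sum_{l,j}\frac{\Lambda(l)h_jx_{lj}}{lj}.
\]
This vanishes for $X=1$, and thus $\langle H,1\rangle=H_0$. For $X=A$, only $j=1$ and prime $j$ contribute in the limit. We have $h_1=H_0$ and
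\[
h_p=h(u_p,0)-h(0,u_p)=-\int_0^{u_p}H^\flat(u_p-t,t)\d t .
\]
Mertens' theorem gives
\[
\I(A,DH)=H_0\langle A,1\rangle+\iint H^\flat(\al,\be)\,\omega_1(\al+\be)\d\al\d\be .
\]
Adding the other two terms of \eqref{eq:three}, we get $\langle H,A\rangle=H_0\langle A,1\rangle+\int kJ_n^A$. The lemma follows on subtracting the constants $H_0$ and $X_0$.
\end{proof}

\subsection{The least squares problem}
For real functions on $[0,1/2]$ define
\[
[f,g]=\int_0^{1/2}fg-\frac23\int_0^{1/2}f\int_0^{1/2}g .
\]
With $e_n^-(t)=e_n(-t)$, formula \eqref{eq:K} reads $K_m=1+\sum_{n=1}^{m-1}[e_n^-,e_n^-]$. For $A=P_w+Q_\omega$ we define the functionals
\[
\ell_m(A)=\langle A,1\rangle+\sum_{n=1}^{m-1}[J_n^A,e_n^-],\qquad
S_m(A)=\|A\|^2-\langle A,1\rangle^2-\sum_{n=1}^{m-1}[J_n^A,J_n^A].
\]

\begin{lemma}\label{lem:ls}
Let $m\ge2$, $c\in\mathbb R$ and $\ep>0$. There is a function $g$ such that
\[
g(\rho)=A(\rho)-\ell_m(A)+c\quad\text{whenever }m_\rho\ge m,\qquad\text{and}\qquad\|g\|^2\le S_m(A)+\frac{c^2}{K_m}+\ep .
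\]
\end{lemma}

\begin{proof}
For weights $k_1,\ldots,k_{m-1}$ of length less than $1/2$, take
\[
g=A-\ell_m(A)+c+\sum_{n=1}^{m-1}\Big(F_{n,k_n}-\int e_n^-k_n\Big).
\]
By \eqref{eq:value} this has the required values. By Lemma \ref{lem:orth},
\[
\|g\|^2=\Big(\langle A,1\rangle-\ell_m(A)+c-\sum_n\int e_n^-k_n\Big)^2+\|A\|^2-\langle A,1\rangle^2+\sum_n\bigg(2\int k_nJ_n^A+\int k_n^2+\Big(\int k_n\Big)^2\bigg).
\]
This expression is continuous in $k_n\in L^2[0,1/2]$. Let $k_n$ tend to $q_n-\frac23\int_0^{1/2}q_n$, where $q_n=ce_n^-/K_m-J_n^A$. The first square tends to $c^2/K_m^2$. The $n$th term of the last sum tends to
\[
2[q_n,J_n^A]+[q_n,q_n]=\frac{c^2}{K_m^2}[e_n^-,e_n^-]-[J_n^A,J_n^A].
\]
The total is $S_m(A)+c^2/K_m$.
\end{proof}

\section{Optimizing the bounds}

We compute with piecewise polynomial weights of length exactly $1/2$ or $1$, and with polynomial windows $\phi$ on $[0,1]$. To justify this, multiply each of them by a smooth cutoff, renormalize so that $\int\phi=1$, and let the cutoffs tend to $1$ after letting $T\to\infty$. The number $r(0)$ and all the quantities formed from \eqref{eq:gram} and \eqref{eq:J} converge, by bounded convergence. Every constant below is thus obtained by integrating polynomials.

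\subsection{Proof of Theorem \ref{thm:tails} and Corollary \ref{cor:all}}
Lemma \ref{lem:ls} with $A=0$ and $c=1$ gives $\delta_m\le1/K_m$.

For the corollary, fix $M$ and apply these bounds to
\[
\Psi(\min(m_\rho,M))=\Psi(1)+\sum_{m=2}^M\big(\Psi(m)-\Psi(m-1)\big)\mathbf 1_{m_\rho\ge m}.
\]
By the second part of Lemma \ref{lem:local}, the zeros with $m_\rho>M$ contribute $O(2^{-M})$ to $\M[\Psi(m)]$. Now let $M\to\infty$.

For the sharper bounds take $\phi=1$, so that $r(u)=2(1-u)$, and let $A=P_r$. Put $\Delta=m-1-\ell_m(A)$, and suppose that $\Delta>0$. Apply Lemma \ref{lem:ls} to $\la A$, with $\la\ge0$ and $c=1-\la\Delta$. By \eqref{eq:local} we have $\re g(\rho)\ge1-o(1)$ when $m_\rho\ge m$. Hence
\begin{equation}\label{eq:tail}
\delta_m\le\min_{\la\ge0}\Big(\la^2S_m(A)+\frac{(1-\la\Delta)^2}{K_m}\Big)=\Big(K_m+\frac{\Delta^2}{S_m(A)}\Big)^{-1}.
\end{equation}
Here $\langle A,1\rangle=\|A\|^2=1/3$, and \eqref{eq:J} gives
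\[
J_1^A=\sqrt3\big(\tfrac12-\be^2+\tfrac23\be^3\big),\quad
J_2^A=\sqrt5\big(\tfrac1{30}+\be^2(1-\be)^2\big),\quad
J_3^A=-\sqrt7\,\be^2(1-\be)^2(1-2\be).
\]
To six decimal places,
\[
\ell_3(A)=1.370982,\quad S_3(A)=0.018256,\qquad\ell_4(A)=1.189949,\quad S_4(A)=0.017878 .
\]
So $K_m+\Delta^2/S_m(A)$ exceeds $44.2$ for $m=3$, and $399.1$ for $m=4$. \qed

\subsection{Proof of Theorem \ref{thm:moments}}
Take $\phi(v)=\frac9{10}+\frac35v(1-v)$, for which
\[
r(u)=2.004-1.62u-1.2u^2+0.84u^3-0.024u^5\qquad(0\le u\le1).
\]
Let $R=P_r$. By \eqref{eq:local},
\begin{equation}\label{eq:R}
\re R(\rho)\ge m_\rho-1.002-o(1).
\end{equation}
We also use three polynomials whose weights have length $1/2$:
\[
U=P_{2\cdot\mathbf 1_{u\le1/2}},\qquad V=P_{(4-12u)\mathbf 1_{u\le1/2}},\qquad W=Q_{8\cdot\mathbf 1_{u+v\le1/2}} .
\]
Note that $U^2=Q_\omega$ with $\omega=4\cdot\mathbf 1_{u,v\le1/2}$. For $\be\le1/2$ we have $W^\flat=8(\be-\al)\mathbf 1_{\al+\be\le1/2}$ and
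\[
(U^2)^\flat=\begin{cases}4(\be-\al),&\al\le1/2,\\-4(1-\al-\be)_+,&\al\ge1/2.\end{cases}
\]
Formulas \eqref{eq:gram} and \eqref{eq:J} give the following, with decimals rounded to seven places:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|l|c}
A&\langle A,1\rangle&J_1^A(\be)/\sqrt{12}&\ell_2(A)\\\hline
R&0.3265714&\frac{1797}{7000}+\frac{-2\be-597\be^2+470\be^3-5\be^4-42\be^5+2\be^6}{1000}+\frac{\be^7}{1750}&0.9645632\\
U&1/4&\frac13-\be^2&15/16\\
V&0&\frac{25}{96}-\frac32\be+\be^2+2\be^3&1/40\\
W&0&-\frac7{48}+\be+2\be^2-\frac{20}3\be^3&1/4\\
U^2&0&\frac1{48}+\frac13\be+\frac12\be^2-\frac23\be^3&103/240
\end{array}
\]
In the basis $R,U,V,W,U^2$, the symmetric matrix of inner products is
\[
\begin{pmatrix}
0.3333263&0.3389464&0.0435335&0.0679985&0.1694732\\
&1/2&0&1/12&1/4\\
&&1/4&1/15&0\\
&&&1/3&1/6\\
&&&&1/2
\end{pmatrix}.
\]
Therefore the quadratic form $S_2$ has the symmetric matrix
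\[
\begin{pmatrix}
0.0265356&0.0235777&0.0036777&0.0235960&0.0697203\\
&0.1541667&-0.0604167&0.0458333&0.1520833\\
&&0.1951265&0.1093006&0.0142113\\
&&&0.2662202&0.1081845\\
&&&&0.4140129
\end{pmatrix}.
\]

Given $\la,\kappa>0$ and real $a_1,a_2,a_3,b,\eta$, put
\begin{align*}
A&=\la R+a_1U+a_2V+a_3W+\kappa U^2,\\
G&=\eta+b\big(\re U-\tfrac14\big)-a_2\re V-a_3\re W+\kappa\big(|U|^2-\tfrac12\big),\\
c&=1+\ell_2(A)-0.998\la-\eta+\frac b4+\frac\kappa2+\frac{(a_1+b)^2}{8\kappa}.
\end{align*}
Each term of $G^2$ has the form $X\overline Y$, where $X$ and $Y$ are products of at most two of $U,V,W$. So \eqref{eq:LG} applies. The inner products above and the orthogonality noted after \eqref{eq:gram} give
\[
\|G\|^2=\eta^2+\frac{3b^2}{16}+\frac{a_2^2}8+\frac{a_3^2}6+\frac{\kappa^2}4+\frac{b\kappa}4-\frac{ba_3}{12}+\frac{a_2a_3}{15}.
\]

Let $g$ be given by Lemma \ref{lem:ls} with $m=2$. At a multiple zero, the terms in $V$ and $W$ cancel in $\re g+G$. Since $\re(U^2)+|U|^2=2(\re U)^2$, the terms in $U$ add up to
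\[
(a_1+b)\re U+2\kappa(\re U)^2\ge-\frac{(a_1+b)^2}{8\kappa}.
\]
By \eqref{eq:R} and the choice of $c$, we obtain
\[
\re g(\rho)+G(\rho)\ge1+\la(m_\rho-2)-o(1)\qquad\text{if }m_\rho\ge2 .
\]
Minkowski's inequality now gives
\begin{equation}\label{eq:main}
\M\Big[\big(1+\la(m-2)\big)^2\mathbf 1_{m\ge2}\Big]\le\bigg(\sqrt{\tfrac8{27}c^2+S_2(A)}+\|G\|\bigg)^2 .
\end{equation}
We make three choices of the parameters. The last four columns are rounded up.
\[
\small
\begin{array}{ccccccc|cccc}
\la&a_1&a_2&a_3&\kappa&b&\eta&c&S_2(A)&\|G\|^2&\text{bound \eqref{eq:main}}\\\hline
0.42&-0.175&-0.007&-0.021&0.031&0.065&0.0265&0.883814&0.006263&0.002442&0.28834\\
0.633&-0.188&-0.008&-0.024&0.032&0.073&0.0287&0.867328&0.011401&0.002926&0.28959\\
1&-0.21&-0.01&-0.03&0.033&0.088&0.032&0.838980&0.025312&0.003877&0.29798
\end{array}
\]
For all integers $m\ge2$ we have
\[
m-1\le\big(1+0.42(m-2)\big)^2\qquad\text{and}\qquad m^2-1\le3\big(1+0.633(m-2)\big)^2 .
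\]
So the first two rows prove the bounds for $N^*(T)$ and $\M[m^2]$. The third row says that
\begin{equation}\label{eq:var}
\M[(m-1)^2]\le0.29798 .
\end{equation}

For the two remaining bounds we need a lower bound for $K_m$. The recurrence for the Legendre polynomials gives $p_{n+1}(x)\ge xp_n(x)$ for $x\ge1$. It then gives $p_{n+1}(x)\ge2p_n(x)$ for $x\ge3/2$ and $n\ge2$. Also $\int_1^2p_5^2>5445$ and $p_5(3/2)<34$, so $\int_{3/2}^2p_5^2>4800$. By Cauchy--Schwarz, the $n$th term of \eqref{eq:K} is at least $\frac{2n+1}3\int_1^2p_n^2$. Therefore
\[
K_m>17000\cdot4^{m-6}\qquad(m\ge6).
\]
For all integers $m\ge1$ we have
\[
2^{m-1}\le1+(m-1)^2+(2^{m-1}-16)_+,\qquad m^3\le1+7(m-1)^2+(m-1)(m-2)(m-4)_+ .
\]
We use \eqref{eq:var} for the middle terms and Corollary \ref{cor:all} for the last terms. This gives
\[
\M[2^{m-1}]\le1.29798+\sum_{m\ge6}\frac{2^{m-2}}{K_m}\le1.29798+\frac{32}{17000}<1.3
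\]
and
\[
\M[m^3]\le3.08586+\sum_{m\ge5}\frac{3m^2-17m+22}{K_m}\le3.08586+\frac{12}{2355}+\frac{48}{17000}<3.094 .
\]
This completes the proof. \qed

\begin{remark}
The formulas for detectors of order one can be compared with \cite{Xu}. For $\phi=1$ they give $1-\ell_2(P_r)=31/960$, which is twice the quantity $31/1920$ found there, as the normalizations require. Using $R$ alone, the argument for \eqref{eq:tail} gives $\delta_2\le0.29265$, in agreement with the second-order proportion $0.70736$ of simple zeros in that paper.
\end{remark}

\end{document}
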